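# A short convolution proof of the Frobenius criterion for one-sided Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottegoni, Ferri and Saracco proved that, in a braided monoidal category satisfying mild exactness conditions, the free Hopf module functor of a bimonoid is Frobenius exactly when the bimonoid has an anti-multiplicative and anti-comultiplicative right antipode. We give a short proof of their full theorem. A few one-line calculations in convolution monoids replace their long braided computations. The proof also shows that, for the Frobenius criterion itself, splitting of idempotents is the only exactness condition needed.

## 1. The theorem and what is new

Let $\mathcal M$ be a braided monoidal category, taken strict by the coherence theorem. Let $(B,m,u,\Delta,\varepsilon)$ be a bimonoid in $\mathcal M$, and write $c=c_{B,B}$ for the braiding. An object also denotes its identity morphism. Composition is written by juxtaposition and binds more tightly than any other operation. All modules and comodules are right ones.

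A *right antipode* is a morphism $S:B\to B$ with $m(B\otimes S)\Delta=u\varepsilon$. It is *anti-multiplicative* if $Sm=mc(S\otimes S)$, and *anti-comultiplicative* if $\Delta S=(S\otimes S)c\Delta$.

A *Hopf module* is an object $M$ with a $B$-action $\mu$ and a $B$-coaction $\delta$ such that
$$\delta\mu=(\mu\otimes m)(M\otimes c\otimes B)(\delta\otimes\Delta).$$
We use two examples:

- the free Hopf module $FX=X\otimes B$, with action $X\otimes m$ and coaction $X\otimes\Delta$;
- $D=B\otimes B$, with the diagonal action and the coaction $B\otimes\Delta$.

Call $f:X\to M$ *coinvariant* if $\delta f=f\otimes u$, and $g:M\to X$ *invariant* if $g\mu=g\otimes\varepsilon$. Let
$$e=e_M:RM\to M,\qquad q=q_M:M\to LM$$
be the universal such morphisms. Thus $RM=M^{\mathrm{co}B}$ is the equaliser of the coreflexive pair $(\delta,M\otimes u)$, and $LM=M\otimes_B\mathbb 1$ is the coequaliser of the reflexive pair $(\mu,M\otimes\varepsilon)$. The canonical natural transformation $\sigma:R\to L$ is $\sigma_M=q_Me_M$.

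**Theorem 1** ([BFS, Theorem 4.4]). *Suppose that $\mathcal M$ has reflexive coequalisers and coreflexive equalisers, and that $B\otimes-$ preserves reflexive coequalisers. The following are equivalent.*

- (i) *$B$ has an anti-multiplicative and anti-comultiplicative right antipode.*
- (ii) *The natural transformation $\sigma$ is a split monomorphism.*
- (iii) *$\sigma$ is a natural isomorphism.*
- (iv) *$F:\mathcal M\to\mathcal M^B_B$ is Frobenius, that is, some functor is both left and right adjoint to $F$.*
- (v) *$\sigma_D$ is an isomorphism.*
- (vi) *$i_B=q_D(B\otimes u):B\to LD$ is an isomorphism.*

The introduction of [BFS] paraphrases (ii) as "$\sigma_M$ is a split-mono for every Hopf module $M$". The retractions must be understood to be natural in $M$: Proposition 4 shows that the statement is otherwise false.

### Previous proofs

Saracco proved the criterion for bialgebras over a commutative ring, using Sweedler notation [Sa, Theorem 3.7]. The formulation with $i_B$ appears in [AMS, §2.1].

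The only earlier proof of the braided case that I know is that of [BFS], which follows Saracco's argument. It constructs three auxiliary $B$-actions on $RD$ and $LD$. For anti-comultiplicativity it shows that a braided version of
$$x\otimes y\mapsto x_1S(y_2)\otimes x_2S(y_1)$$
descends to $LD$. That step alone is a chain of more than twenty equalities, with composites passing through $B^{\otimes 8}$. The equivalence of (ii), (iii) and (iv) is imported from [Sa] and [AB].

### What is new

Sections 2–5 give a complete proof, with the following simplifications.

1. The map above and its descent computation are eliminated. Anti-comultiplicativity is deduced from anti-multiplicativity, by reusing the lemma that proves (i)⇒(iii).
2. The antipode identity and anti-multiplicativity each take one chain of equivalences in a convolution monoid.
3. The two computations needed for (i)⇒(iii) become one line and its dual.
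4. A single naturality argument handles both (ii) and (iv).

No hexagon or braid-relation calculation is needed beyond the textbook facts recalled in Section 2. Section 6 contains two new complements, which the proof of Theorem 1 does not use.

Several ideas are inherited. The formula for $S$, the use of the projection $\pi$, and the left action of $B\otimes B$ on $LD$ come from [Sa]. So does the linear form of identity (7), which is derived there from the invertibility of all of $\sigma$. The naturality argument in Section 3 is a variant of one in [Sa]. Treating anti-(co)multiplicativity by convolution is classical for two-sided antipodes [Sw, Proposition 4.0.1].

## 2. Convolution

We use the following standard facts; see [Ma, §2].

- The braided tensor product of two monoids is a monoid, and it acts on the tensor product of modules over them. The dual statement holds for comonoids and comodules.
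- $B$-modules form a monoidal category under the diagonal action. The Hopf module axiom says that $\delta$ is $B$-linear.

In particular, $D=B\otimes B$ is a monoid and a comonoid, with
$$m_D=(m\otimes m)(B\otimes c\otimes B),\qquad \Delta_D=(B\otimes c\otimes B)(\Delta\otimes\Delta).$$
Its diagonal $B$-action is $\mu_D=m_D(D\otimes\Delta)$. We have three monoid morphisms and three comonoid morphisms, respectively:
$$j_1=B\otimes u,\quad j_2=u\otimes B,\quad \Delta\ :\ B\to D,$$
$$p_1=B\otimes\varepsilon,\quad p_2=\varepsilon\otimes B,\quad m\ :\ D\to B.$$
The unit and counit laws give
$$m_D(j_1\otimes j_2)=\mathrm{id}=(p_1\otimes p_2)\Delta_D,\qquad m_D(j_2\otimes j_1)=c=(p_2\otimes p_1)\Delta_D. \tag{1}$$

Let $N$ be a comodule over a comonoid $C$, and $P$ a module over a monoid $A$. For $f:N\to P$ and $g:C\to A$, put
$$f*g=\mu_P(f\otimes g)\delta_N.$$
For $N=C$ and $P=A$, this makes $\mathcal M(C,A)$ the convolution monoid, with unit $u_A\varepsilon_C$. In general it is a right action of that monoid on $\mathcal M(N,P)$. Postcomposition with a monoid morphism and precomposition with a comonoid morphism are homomorphisms of convolution monoids.

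By (1), we have $\Delta=j_1*j_2$ and $m=p_1*p_2$. Also by (1),
$$\begin{aligned}S\text{ is anti-multiplicative}&\iff Sm=Sp_2*Sp_1,\\ S\text{ is anti-comultiplicative}&\iff \Delta S=j_2S*j_1S.\end{aligned}\tag{2}$$

Passing to $\mathcal M^{\mathrm{op}}$ preserves bimonoids, Hopf modules, right antipodes and $F$. It exchanges "invariant" with "coinvariant", and "anti-multiplicative" with "anti-comultiplicative". We dualise only statements that do not use the hypothesis on $B\otimes-$.

## 3. The formal implications (ii)⇔(iii)⇔(iv)⇒(v)⇔(vi)

**The adjunctions.** The $B$-linear morphisms $h:FX\to M$ correspond to arbitrary morphisms $f:X\to M$, via $h=\mu(f\otimes B)$ and $f=h(X\otimes u)$. Both $\delta h$ and $(h\otimes B)(X\otimes\Delta)$ are $B$-linear. So they agree exactly when their composites with $X\otimes u$ agree, that is, when $\delta f=f\otimes u$.

Hence Hopf module morphisms $FX\to M$ correspond naturally to coinvariant morphisms $X\to M$. Dually, Hopf module morphisms $M\to FX$ correspond to invariant morphisms $M\to X$. Thus $L\dashv F\dashv R$. The counit of $F\dashv R$ and the unit of $L\dashv F$ are
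$$\alpha=\mu(e\otimes B):FRM\to M,\qquad \beta=(q\otimes B)\delta:M\to FLM.$$

For any Hopf module $X\otimes B$ with coaction $X\otimes\Delta$, we may take $e=X\otimes u$. Indeed, this morphism is coinvariant and split monic, and applying $X\otimes\varepsilon\otimes B$ to $(X\otimes\Delta)f=f\otimes u$ gives $f=(X\otimes u)(X\otimes\varepsilon)f$.

In particular $e_D=j_1$, so $\sigma_D=i_B$. This proves (iii)⇒(v)⇔(vi).

Likewise we identify $RFX=X$ through $X\otimes u$ and, dually, $LFX=X$ through $X\otimes\varepsilon$. Then $\sigma_{FX}=\mathrm{id}$. The equations $\alpha(RM\otimes u)=e$ and $q\alpha=qe(RM\otimes\varepsilon)$, and their duals, say that
$$R\alpha=\mathrm{id},\qquad L\alpha=\sigma_M,\qquad L\beta=\mathrm{id},\qquad R\beta=\sigma_M.$$
The second of these is the definition of $\sigma$ in [BFS], so the two definitions agree.

**The equivalences.** Clearly (iii) implies (ii) and (iv). Conversely, either (ii) or (iv) provides a natural transformation $\rho:L\to R$ with every $\rho_{FX}$ invertible. Under (ii), take the retraction. Under (iv), take an isomorphism given by uniqueness of adjoints. Naturality of $\rho$ at $\alpha$ and at $\beta$ reads
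$$\rho_M\sigma_M=\rho_{FRM},\qquad \sigma_M\rho_M=\rho_{FLM}.$$
Both right-hand sides are invertible, so $\sigma_M$ is invertible.

## 4. The implication (i)⇒(iii)

**Lemma 2.** *Let $S$ be a right antipode and $M$ a Hopf module, and put $\pi=\pi_M=\mu(M\otimes S)\delta$.*

- (a) *$\pi f=f$ for coinvariant $f$, and $g\pi=g$ for invariant $g$.*
- (b) *If $S$ is anti-multiplicative, then $\pi$ is invariant.*
- (c) *If $S$ is anti-comultiplicative, then $\pi$ is coinvariant.*

*Proof.* (a) Precomposing $\mathrm{id}*S=u\varepsilon$ with $u$ gives $Su=u$. Hence $\pi f=\mu(f\otimes Su)=f$. The other claim is dual.

(b) The object $M\otimes B$ is a $D$-comodule through $\delta'=(M\otimes c\otimes B)(\delta\otimes\Delta)$. Put $p=M\otimes\varepsilon$. The Hopf module axiom and the counit laws give
$$(\mu\otimes m)\delta'=\delta\mu,\qquad (p\otimes p_1)\delta'=\delta p,\qquad (p\otimes p_2)\delta'=\mathrm{id}.$$
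Therefore $\mu*Sm=\pi\mu$, $\ p*Sp_1=\pi p$ and $p*p_2=\mu$. Since $p_2*Sp_2=(\mathrm{id}*S)p_2$ is the convolution unit, (2) gives
$$\pi\mu=\mu*Sm=p*p_2*Sp_2*Sp_1=p*Sp_1=\pi p.$$

(c) This is dual to (b). ∎

Assume (i). By (b) and (c), $\pi=e\rho q$ for some $\rho:LM\to RM$. By (a),
$$e\rho\sigma_M=\pi e=e,\qquad \sigma_M\rho q=q\pi=q.$$
As $e$ is monic and $q$ is epic, $\rho$ is inverse to $\sigma_M$. This proves (iii).

## 5. The implication (vi)⇒(i)

Write $q=q_D$, and assume that $i_B=qj_1$ is invertible. Define
$$r=i_B^{-1}q:D\to B,\qquad S=rj_2.$$
Then $r$ is invariant and $rj_1=\mathrm{id}$.

For parallel morphisms $f,g$ into $D$, write $f\sim g$ if $qf=qg$. This equivalence relation is preserved by precomposition, and it satisfies
$$j_2\sim j_1S,\qquad \Delta\sim j_1u\varepsilon,\tag{3}$$
$$j_1f\sim j_1g\ \Longrightarrow\ f=g,\tag{4}$$
$$f\sim g\ \Longrightarrow\ h*f\sim h*g.\tag{5}$$
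In (5), $f,g,h$ are morphisms from any comonoid $C$ to $D$.

The first part of (3) is the definition of $S$. The second holds because $\Delta=\mu_D(u\otimes u\otimes B)$ and $q$ is invariant. Property (4) holds because $qj_1$ is invertible.

For (5), associativity of $m_D$ gives
$$qm_D(D\otimes\mu_D)=q\mu_D(m_D\otimes B)=qm_D\otimes\varepsilon.\tag{6}$$
The functor $D\otimes-=B\otimes B\otimes-$ preserves the reflexive coequaliser $q$. So $qm_D=a(D\otimes q)$ for some $a$, and $q(h*f)=a(h\otimes qf)\Delta_C$ depends on $f$ only through $qf$. This is our only use of the hypothesis on $B\otimes-$.

**Step 1: $S$ is a right antipode.** In $\mathcal M(B,D)$, properties (3) and (5) give
$$j_1(\mathrm{id}*S)=j_1*j_1S\sim j_1*j_2=\Delta\sim j_1u\varepsilon.$$
By (4), $\mathrm{id}*S=u\varepsilon$.

**Step 2: $S$ is anti-multiplicative.** In $\mathcal M(D,D)$, the elements $j_2p_1$ and $j_1Sp_2$ commute. Indeed, by (1) their two products are $c(B\otimes S)$ and $(S\otimes B)c$, which agree by naturality. So (3) and (5) give
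$$j_1Sm\sim j_2m=j_2p_1*j_2p_2\sim j_2p_1*j_1Sp_2=j_1Sp_2*j_2p_1\sim j_1(Sp_2*Sp_1).$$
Now apply (4) and (2).

**Step 3: $S$ is anti-comultiplicative.** By Steps 1 and 2 and Lemma 2(b), $\pi_D$ factors through $q$. So (3) and Lemma 2(a) give $\pi_Dj_2=\pi_Dj_1S=j_1S$. By definition $\pi_Dj_2=m_D(j_2\otimes\Delta S)\Delta$. Hence
$$j_2*\Delta S=j_1S.\tag{7}$$

If $S$ were a two-sided antipode, we would finish by multiplying on the left by $j_2S$. Instead we apply a module morphism that has the same effect.

Let $B_\varepsilon$ denote $B$ with the trivial action. Invariance of $r$ says that $r:B\otimes B\to B_\varepsilon$ is $B$-linear. Therefore
$$T:\ B\otimes B\xrightarrow{\ \Delta\otimes B\ }B\otimes B\otimes B\xrightarrow{\ B\otimes r\ }B\otimes B_\varepsilon$$
is a composite of $B$-linear morphisms for the diagonal actions. The action on its target is $(m\otimes B)(B\otimes c)=m_D(D\otimes j_1)$. So linearity means
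$$Tm_D(D\otimes\Delta)=m_D(T\otimes j_1).$$
Moreover $Tj_1=\Delta$ and $Tj_2=j_2S$, because $rj_1=\mathrm{id}$ and $rj_2=S$. Applying $T$ to (7) now gives
$$\Delta S=Tj_1S=T(j_2*\Delta S)=Tj_2*j_1S=j_2S*j_1S.$$
By (2), $S$ is anti-comultiplicative. This completes the proof of Theorem 1. ∎

## 6. Two complements

### 6.1. Weakening the hypotheses

**Theorem 3.** *Let $B$ be a bimonoid in an arbitrary braided monoidal category. Then $F$ is Frobenius if and only if (i) holds and the resulting idempotents $\pi_M$ all split.*

*Proof.* Suppose that (i) holds. By Lemma 2(a) and (c), $\pi$ is idempotent. Suppose that it splits as $\pi=eq$ with $qe=\mathrm{id}$. Then $e=\pi e$ is monic and coinvariant, and every coinvariant $f$ equals $\pi f=eqf$. So $e$ is the universal coinvariant morphism. Dually, $q$ is the universal invariant morphism. Thus $R$ and $L$ exist, $\sigma$ is invertible, and $F$ is Frobenius.

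Conversely, let $F$ be Frobenius. By the correspondences in Section 3, its adjoints supply the universal morphisms $e_M$ and $q_M$. Section 3 uses no other limits or colimits, so $\sigma$ and $i_B$ are invertible. To run Section 5, we need only show that $q_Dm_D$ factors through $D\otimes q_D$.

Regard $D\otimes D$ as a Hopf module through its second factor. By Section 3, $e_{D\otimes D}=D\otimes j_1$. The morphisms
$$q_Dm_D\qquad\text{and}\qquad q_Dm_D(D\otimes j_1r)$$
are invariant, by (6) and by invariance of $r$ respectively. They agree after precomposition with $D\otimes j_1$. Since $\sigma_{D\otimes D}$ is epic, they are equal. The second factors through $D\otimes q_D$, so (i) follows.

Finally, Section 4 gives the splitting $\pi=e(\rho q)$ with $(\rho q)e=\mathrm{id}$. ∎

Together with Sections 3 and 4, this shows that (i)–(iv) of Theorem 1 are equivalent without the hypothesis on $B\otimes-$.

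### 6.2. Naturality cannot be dropped from (ii)

**Proposition 4.** *There are $\mathcal M$ and $B$ satisfying the hypotheses of Theorem 1 such that every $\sigma_M$ is a split monomorphism, but (i) fails.*

*Proof.* It suffices to find a bialgebra over a field for which every $\sigma_M$ is surjective and (i) fails. We then take $\mathcal M=\mathbf{Vec}^{\mathrm{op}}$. This works because linear surjections split, tensoring is exact, and (i) is self-dual.

We use the right-handed version of the left quantum group of Rodríguez-Romo and Taft [RT], with parameter $-1$, and their one-sided antipode. See also [LT, §2].

Take generators $x_{ab}$ for $a,b\in\{1,2\}$, with $\Delta x_{ab}=\sum_kx_{ak}\otimes x_{kb}$ and $\varepsilon(x_{ab})=[a=b]$. Here the bracket is $1$ if the condition holds and $0$ otherwise. Put $y_{ab}=x_{3-b,\,3-a}$, so that $\Delta y_{ab}=\sum_ly_{lb}\otimes y_{al}$. The relations
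$$\sum_kx_{ak}y_{kb}=[a=b]$$
are then respected by $\Delta$ and $\varepsilon$, and define a bialgebra $B$.

Write the relations as rules $x_{a2}x_{b1}\to[a\ne b]-x_{a1}x_{b2}$. They decrease the degree-lexicographic order with $x_{11}<x_{21}<x_{12}<x_{22}$, and they have no ambiguities. By the Diamond Lemma [Be], the irreducible words form a basis. These are the words
$$x_{\mathbf{ab}}=x_{a_1b_1}\cdots x_{a_nb_n}\qquad\text{with } b_1\le\dots\le b_n.$$

For arbitrary multi-indices put $y_{\mathbf{ab}}=y_{a_nb_n}\cdots y_{a_1b_1}$. Cancelling from the middle gives $\sum_{\mathbf k}x_{\mathbf{ak}}y_{\mathbf{kb}}=[\mathbf a=\mathbf b]$. Define $S$ on the basis by $S(x_{\mathbf{ab}})=y_{\mathbf{ab}}$. Then $\varepsilon S=\varepsilon$. Whether $x_{\mathbf{ab}}$ is a basis word depends only on $\mathbf b$, so on basis words
$$(j_2*\Delta S)(x_{\mathbf{ab}})=\sum_{\mathbf k,\mathbf l}y_{\mathbf{lb}}\otimes x_{\mathbf{ak}}y_{\mathbf{kl}}=y_{\mathbf{ab}}\otimes1.$$
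Thus (7) holds. For $v$ in a Hopf module $M$, put $\pi(v)=v_0S(v_1)$. Then
$$\delta\pi(v)=v_0S(v_2)_1\otimes v_1S(v_2)_2=\pi(v)\otimes1,\qquad q\pi(v)=q(v).$$
Hence every $\sigma_M$ is surjective.

Suppose that some $S'$ satisfied (i), with associated projection $\pi'$. By Lemma 2, $\pi'$ factors through $q$ and fixes coinvariants, so $\pi'=\pi'\pi=\pi$. Hence
$$S'=p_1\pi'_Dj_2=p_1\pi_Dj_2=S,$$
and $S$ is anti-multiplicative. Applying $S$ to the relation $x_{21}x_{22}+x_{22}x_{21}=0$ gives $x_{11}x_{21}+x_{21}x_{11}=0$. This is impossible, since these are two distinct basis words. ∎
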